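\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CI{{\mathcal I}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBE{{\mathbb E}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fz{{\mathfrak z}}
\newcommand\detp{\operatorname{det}_+}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\re{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}

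\subjclass[2020]{52C35, 11B30, 20F55, 32W20}

\begin{document}

\title[A product bound for arrangements over prime fields]
{A product bound for the complement\\ of every arrangement over a large prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperplane arrangement, arrangement of ideal type, Shi arrangement, Pollard's theorem, nilsequence, complex Monge--Amp\`ere equation}

\begin{abstract}
Modulo a large prime $p$, an arrangement of ideal type with exponents $b_j$ misses exactly $\prod_j(p-b_j)$ points, and its Shi deformations obey a similar formula.

We show that a product of this kind is an asymptotic lower bound for all affine arrangements in $\BBF_p^\ell$ with a bounded number of directions. If at most $e_1+\dots+e_r$ hyperplanes are parallel to any subspace of codimension $r$, where $p\ge e_1\ge\dots\ge e_\ell\ge0$, then at least $\prod_j(p-e_j)-o(p^\ell)$ points are missed. The error is uniform in the coefficients, and the bound is attained by deformations of every restriction of a Weyl arrangement. This extends the asymptotic form of Pollard's theorem from one equation in three unknowns to arbitrary linear systems.
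\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of points of $\BBF_p^\ell$ which lie on no hyperplane of an affine arrangement. For the free arrangements attached to root systems this number is a product of linear factors. Our aim is to prove that a product of the same shape bounds it from below for all arrangements with a bounded number of directions, Theorem \ref{thm:main}.

\subsection{Arrangements of ideal type}
Let $R$ be an irreducible, reduced root system of rank $\ell$, with positive roots $R_+$, Coxeter number $h$ and Weyl arrangement $\CA(R)$. An upper order ideal $\CI$ of the root poset determines the \emph{arrangement of ideal type} $\CA_\CI=\{\alpha^\perp\mid\alpha\in R_+\setminus\CI\}$. Its freeness is due to Sommers and Tymoczko \cite{ST} in the classical types and $G_2$, and to Abe, Barakat, Cuntz, Hoge and Terao \cite{ABCHT} in general. Cuntz, R\"ohrle and Schauenburg completed the picture.

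\begin{theorem}[{\cite{ABCHT}, \cite{CRS}}]\label{thm:ideal}
Every $\CA_\CI$ is inductively free. Its exponents $b_1,\dots,b_\ell$ form the partition dual to the height distribution of $R_+\setminus\CI$.
\end{theorem}

By Terao's factorization theorem, $\CA_\CI$ therefore misses exactly $\prod_j(p-b_j)$ points modulo a large prime $p$. The extended Shi arrangement $\{\alpha=a\mid\alpha\in R_+,\ -k<a\le k\}$ has characteristic polynomial $(t-kh)^\ell$, see \cite{Yo}. Adding the hyperplanes $\alpha=-k$ for $\alpha\notin\CI$ changes this to $\prod_j(t-kh-b_j)$, see \cite{AT}. In these examples both the directions and the constant terms are very special. We ask what remains true when both are arbitrary.

\subsection{Deformations}
Let $\CA$ be a central arrangement in $\BBF_p^\ell$ with intersection lattice $L(\CA)$ and rank function $r$. Fix a linear form $\alpha_H$ with kernel $H$ for each $H\in\CA$.

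\begin{defn}\label{def:def}
A \emph{deformation} of $\CA$ is an affine arrangement
\[
\CB=\{\alpha_H=a\mid H\in\CA,\ a\in S_H\},\qquad S_H\subseteq\BBF_p .
\]
Its \emph{multiplicities} are $m(H)=|S_H|$, and $M(\CB)\subseteq\BBF_p^\ell$ is its complement. Real numbers $e_1\ge\dots\ge e_\ell\ge0$ \emph{dominate} $\CB$ if
\[
\sum_{H\supseteq X}m(H)\le e_1+\dots+e_{r(X)}\qquad\text{for all }X\in L(\CA).
\]
\end{defn}

Every affine arrangement is a deformation of the arrangement of its directions. Domination depends only on $L(\CA)$ and $m$. The range of interest is that of multiplicities proportional to $p$. Once $|\CB|\ge p$, the union bound is void, and degree bounds such as that of Alon and F\"uredi \cite{AF} guarantee no more than $p^{\ell-1}$ points. For three directions in the plane the answer is classical.

\begin{theorem}[{Pollard \cite{Po}}]\label{thm:pollard}
Let $\CB$ be a deformation of three lines in $\BBF_p^2$ whose multiplicities satisfy the triangle inequalities, and let $|\CB|\le2p$. Then $|M(\CB)|\ge\lfloor(p-|\CB|/2)^2\rfloor$.
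\end{theorem}

Lev \cite{Lev} treated a single linear equation in any number of unknowns. For several equations, Herdade, Kim and Kopparty \cite{HKK} proved Cauchy--Davenport type bounds for the image of a product set. Candela and Sisask \cite{CS} showed that, for a fixed system of pairwise independent integer forms, the least density of configurations in a set of given density converges as $p\to\infty$. Their result does not evaluate the limit. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $\ell,n\ge1$ and $\varepsilon>0$ there is a $p_0$ with the following property. Let $p\ge p_0$ be a prime, let $\CA$ be a central arrangement of at most $n$ hyperplanes in $\BBF_p^\ell$, and let $\CB$ be a deformation of $\CA$ dominated by $e_1\ge\dots\ge e_\ell$, where $e_1\le p$. Then
\[
|M(\CB)|\ \ge\ \prod_{j=1}^\ell(p-e_j)-\varepsilon p^\ell .
\]
\end{theorem}

The number $p_0$ does not depend on the coefficients of $\CA$. No freeness is assumed, and $\CA$ need not be the reduction of a rational, or even of a real, arrangement. The bound is attained in every rank.

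\begin{theorem}\label{thm:sharp}
Let $\CA$ be the restriction of an irreducible Weyl arrangement to a flat of dimension $\ell\ge1$, and let $0<d<1$. For each large prime $p$, the reduction of $\CA$ modulo $p$ has a deformation $\CB$ which is dominated by $e_1=\dots=e_\ell=dp+O(1)$ and satisfies
$|M(\CB)|=(p-dp)^\ell+O(p^{\ell-1})$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $p\ge p_0$ and $\CA$ be as in Theorem \ref{thm:main}. Let $\CB$ be any deformation of $\CA$ with all multiplicities at most $\mu$.
\begin{itemize}
\item[(i)] Suppose that $\CA$ has the lattice of a free $\ell$-arrangement with exponents $b_1\ge\dots\ge b_\ell$, for instance one of ideal type. If $\mu b_1\le p$, then $|M(\CB)|\ge\prod_j(p-\mu b_j)-\varepsilon p^\ell$.
\item[(ii)] Suppose that $\CA$ has the lattice of the arrangement of an irreducible real or complex reflection group of rank $\ell$. If $\mu|\CA|\le\ell p$, then $|M(\CB)|\ge(p-\mu|\CA|/\ell)^\ell-\varepsilon p^\ell$.
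\item[(iii)] The conclusion of {\rm(ii)} also holds if $|\CA|\ge\ell$ and any $\ell$ of the $\alpha_H$ are linearly independent.
\end{itemize}
\end{corollary}

\begin{remarks}
(a) Part (iii) applies to Reed--Solomon codes. Take distinct $a_1,\dots,a_n\in\BBF_p$, an integer $2\le\ell\le n$, and sets $T_i\subseteq\BBF_p$ of density at least $\tau\ge1-\ell/n$. Then at least $\big((1-(1-\tau)n/\ell)^\ell-o(1)\big)p^\ell$ polynomials $f$ of degree less than $\ell$ satisfy $f(a_i)\in T_i$ for all $i$, uniformly in the $a_i$ and the $T_i$.

(b) Some error term is needed, since three concurrent lines miss $(p-\frac32)^2-\frac14$ points. The number $p_0$ must depend on $n$, since the $p+1$ lines through the origin cover $\BBF_p^2$. The theorem is false for fields $\BBF_q$ of fixed characteristic. Indeed, forbidding $x$, $y$ and $x+y$ to lie in an additive subgroup of index $r\ge3$ leaves the proportion $(1-\frac3{2r})^2-\frac1{4r^2}$.

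(c) The proof uses the inverse theory of the Gowers norms to pass to a nilmanifold, and the Calabi--Yau theorem to produce a determinant. The link between the two is Proposition \ref{prop:nil}. It turns an abstract embedding of the field of coefficients into $\BBC$ into a family of measure preserving translations parametrized by $\BBC^\ell$.

(d) The argument gives no explicit value for $p_0$. It uses Theorem \ref{thm:ideal} only to supply the examples in Corollary \ref{cor:main}(i), and it does not provide the conceptual proof of inductive freeness asked for in \cite{CRS}.
\end{remarks}

Background on arrangements, root systems and nilpotent Lie groups can be found in \cite{OT}, \cite{Bou} and \cite{CG}, respectively.

\section{Arrangements and Hermitian forms}

\subsection{Dominating sequences}
\begin{proof}[Proof of Corollary \ref{cor:main} from Theorem \ref{thm:main}]
We bound the number $|\CA_X|$ of hyperplanes containing a flat $X$ of rank $k$. This may be done in any realization of the lattice.

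(i) Let $\theta_1,\dots,\theta_\ell$ be a homogeneous basis of the module of logarithmic derivations. Choose coordinates with $X=\{x_1=\dots=x_k=0\}$. The $k\times\ell$ matrix $(\theta_j(x_i))_{i\le k}$ has a non-zero maximal minor, of degree at most $b_1+\dots+b_k$. For each $H\supseteq X$, some non-trivial constant combination of the rows is divisible by $\alpha_H$, and hence so is this minor. Thus $|\CA_X|\le b_1+\dots+b_k$, and we may take $e_j=\mu b_j$.

(ii) By Schur's lemma, the orthogonal projections onto the lines $H^\perp$ sum to $|\CA|/\ell$ times the identity. The partial sum over $H\supseteq X$ has rank $k$ and trace $|\CA_X|$. So $|\CA_X|\le k|\CA|/\ell$, and we may take $e_j=\mu|\CA|/\ell$. In case (iii) the same inequality is clear.
\end{proof}

\subsection{The choice of an inner product}\label{ssect:inner}
For a Hermitian matrix $A$, put $\detp A=\det A$ if $A$ is positive semidefinite and $\detp A=0$ otherwise. This is a continuous function.

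For the rest of this section, $\alpha_1,\dots,\alpha_n$ are non-zero elements of $E=(\BBC^\ell)^*$. Given a Hermitian inner product on $E$, let $\Pi_i$ be the orthogonal projection onto $\BBC\alpha_i$. For $s\in[0,1]^n$ set
\[
D(s)=\detp\Big(I-\sum_{i=1}^n s_i\Pi_i\Big).
\]
For a subspace $U\subseteq E$, write $s(U)=\sum_{\alpha_i\in U}s_i$. The core of the next lemma is the isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}.

\begin{lemma}\label{lem:scale}
Let $1\ge e_1\ge\dots\ge e_\ell\ge0$, and suppose that $s(U)\le e_1+\dots+e_{\dim U}$ for every subspace $U$. Then the supremum of $D(s)$ over all inner products is at least $\prod_j(1-e_j)$.
\end{lemma}

\begin{proof}
We may assume $e_1<1$. Define a chain $0=U_0\subsetneq\dots\subsetneq U_r=E$ by choosing $U_k\supsetneq U_{k-1}$ so as to maximize
\[
\delta_k=\frac{s(U_k)-s(U_{k-1})}{\dim U_k-\dim U_{k-1}} .
\]
Maximality gives $\delta_1\ge\dots\ge\delta_r\ge0$. Let $d_1\ge\dots\ge d_\ell$ be the sequence in which $\delta_k$ is repeated $\dim U_k/U_{k-1}$ times.

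The inequality $d_1+\dots+d_j\le e_1+\dots+e_j$ holds for $j=\dim U_k$ by hypothesis. It then holds for all $j$, because between these values the left side is linear in $j$ and the right side is concave. Concavity of the logarithm and summation by parts give
\[
\sum_j\log\frac{1-e_j}{1-d_j}\le\sum_j\frac{d_j-e_j}{1-d_j}\le0 .
\]
So it suffices to make the eigenvalues of $\sum s_i\Pi_i$ arbitrarily close to $d_1,\dots,d_\ell$.

Suppose first that $r=1$. The case $\delta_1=0$ is trivial, so let $\sigma=s/\delta_1$. Then $\sigma(U)\le\dim U$ for all $U$, with equality for $U=E$. By Edmonds' theorem \cite{Ed}, $\sigma$ is a convex combination of indicator vectors of bases chosen among the $\alpha_i$. Write the $\alpha_i$ as column vectors, and for $t\in\BBR^n$ let $T(t)=\sum\exp(t_i)\alpha_i\alpha_i^*$. By the Cauchy--Binet formula, the smooth function $\log\det T(t)-\sum\sigma_it_i$ is bounded below. Hence its gradient takes arbitrarily small values. This means that the numbers $c_i=\exp(t_i)\alpha_i^*T(t)^{-1}\alpha_i$ can be made arbitrarily close to the $\sigma_i$. For the inner product with matrix $T(t)^{-1}$ we have $\sum c_i\Pi_i=I$. So $\sum s_i\Pi_i$ is close to $\delta_1I$.

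In general, this case applies to the images in $U_k/U_{k-1}$ of the $\alpha_i\in U_k\setminus U_{k-1}$. Split the chain, and give $E$ the orthogonal sum of the resulting inner products, the $k$-th multiplied by $N^k$. Let $N\to\infty$ and use the correspondingly rescaled orthonormal bases. For $\alpha_i\in U_k\setminus U_{k-1}$, the matrix of $\Pi_i$ tends to that of the projection onto the $k$-th component of $\alpha_i$. The limit of $\sum s_i\Pi_i$ is thus block diagonal, with $k$-th block close to $\delta_kI$.
\end{proof}

\subsection{A Monge--Amp\`ere inequality}
Fix an inner product on $E$ and coordinates $z_1,\dots,z_\ell$ on $\BBC^\ell$ which are orthonormal for it. Let $Q$ be the unit cube of $\BBC^\ell=\BBR^{2\ell}$. For a real function $\psi$, let $\Hess\psi=(\partial^2\psi/\partial z_j\partial\bar z_k)_{j,k}$.

The next inequality is known. It is closely related to Demailly's holomorphic Morse inequalities \cite{De}, and its analogue for real Hessians is due to \v Sver\'ak \cite{Sv}.

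\begin{lemma}\label{lem:MA}
Let $A$ be Hermitian, and let $\psi$ be a smooth real $\BBZ^{2\ell}$-periodic function on $\BBC^\ell$. Then $\int_Q\detp(A+\Hess\psi)\ge\detp A$.
\end{lemma}

\begin{proof}
Suppose not. Then $A$ is positive definite, and there is a smooth periodic function $F>\detp(A+\Hess\psi)$ with $\int_QF=\det A$. Yau's theorem \cite{Ya}, applied to the torus $\BBC^\ell/\BBZ^{2\ell}$, gives a smooth periodic $\varphi$ such that $A+\Hess\varphi$ is positive definite with determinant $F$. At a minimum of $\psi-\varphi$ we have $A+\Hess\psi\ge A+\Hess\varphi$. So $\detp(A+\Hess\psi)\ge F$ at that point, a contradiction.
\end{proof}

\begin{proposition}\label{prop:analytic}
For $1\le i\le n$ let $f_{i,k}\colon\BBC\to[0,1]$ be continuous functions which converge weak-$*$ in $L^\infty(\BBC)$ to the constant $1-s_i$ as $k\to\infty$. Then
\[
\liminf_{k\to\infty}\int_Q\prod_{i=1}^nf_{i,k}(\alpha_i(z))\,dz\ \ge\ D(s).
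\]
\end{proposition}

\begin{proof}
After rescaling, the $\alpha_i$ are unit vectors. After mollifying, the $f_{i,k}$ are smooth. We first note that
\begin{equation}\label{eq:hadamard}
\detp\Big(I-\sum_i(1-t_i)\Pi_i\Big)\le\prod_it_i\qquad\text{for }t\in[0,1]^n .
\end{equation}
Indeed, let $B$ be the matrix with columns $\sqrt{1-t_i}\,\alpha_i$, so that the matrix on the left is $I-BB^*$. If it is positive semidefinite, then so is $I-B^*B$. The latter has the same determinant and has diagonal entries $t_i$, so Hadamard's inequality applies.

Let $\kappa\in C_c^\infty(\BBC)$ be real and equal to $1$ on all the sets $\alpha_i(Q)$. Let $\varphi_{i,k}$ be the convolution of $\kappa\cdot(f_{i,k}-1+s_i)$ with $\frac2\pi\log|w|$. On $Q$ we then have
\[
\Hess(\varphi_{i,k}\circ\alpha_i)=(f_{i,k}\circ\alpha_i-1+s_i)\,\Pi_i .
\]
The functions $\log|w|$ and $1/w$ are locally integrable. Their translates by the points of a compact set therefore form compact subsets of $L^1(\operatorname{supp}\kappa)$. It follows that $\varphi_{i,k}$ and its first derivatives tend to $0$ locally uniformly.

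Let $\chi\colon Q\to[0,1]$ be smooth and supported in the interior of $Q$. Extend $\psi_k=\chi\sum_i\varphi_{i,k}\circ\alpha_i$ periodically. With $A=I-\sum s_i\Pi_i$ we obtain, uniformly on $Q$,
\[
A+\Hess\psi_k=I-\sum_i(1-t_{i,k})\Pi_i+o(1),\qquad t_{i,k}=\chi\cdot f_{i,k}\circ\alpha_i+(1-\chi)(1-s_i).
\]
By Lemma \ref{lem:MA}, the continuity of $\detp$ and \eqref{eq:hadamard},
\[
D(s)\le\int_Q\prod_it_{i,k}+o(1)\le\int_Q\prod_if_{i,k}\circ\alpha_i+\operatorname{vol}\{\chi\ne1\}+o(1).
\]
The volume of $\{\chi\ne1\}$ can be taken arbitrarily small.
\end{proof}

\section{Polynomial orbits on nilmanifolds}

\subsection{Polynomial orbits}
Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fg$. Let $\Gamma$ be a lattice in $G$. The $\BBQ$-span $\fg_\BBQ$ of $\log\Gamma$ is a rational form of $\fg$, and $G_\BBQ=\exp\fg_\BBQ$ is a group containing $\Gamma$. The points of $G_\BBQ/\Gamma$ are called \emph{rational}.

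We fix a Mal'cev basis $X_1,\dots,X_m$ of $\fg_\BBQ$. Thus $X_j,\dots,X_m$ span an ideal for each $j$, and every $g\in G$ is uniquely of the form $\exp(t_1X_1)\cdots\exp(t_mX_m)$. Moreover $g\in\Gamma$ precisely when all $t_j$ are integers. The coordinates $t_j$ and the coordinates of $\log g$ are polynomials in each other over $\BBQ$, and the group law is polynomial over $\BBQ$. See \cite[Ch.~1, 5]{CG} for these facts.

Let $\Lambda\cong\BBZ^r$. A map $g\colon\Lambda\to G$ is \emph{polynomial} (of degree at most $d$) if $\log g$ is. In that case $a\mapsto g(a)\Gamma$ is a \emph{polynomial orbit} (of degree at most $d$).

\begin{lemma}\label{lem:limit}
A pointwise limit of polynomial orbits $\BBZ^r\to G/\Gamma$ of degree at most $d$ is a polynomial orbit.
\end{lemma}

\begin{proof}
Let $q$ be a polynomial with integer coefficients. Multiplying $g$ on the right by $\exp(qX_j)$ preserves $g\Gamma$ and $t_1,\dots,t_{j-1}$, and adds $q$ to $t_j$. Doing this for $j=1,\dots,m$ in turn, we can arrange that all coefficients of the polynomials $t_j$ lie in $[0,1]$. Their degrees stay bounded in terms of $d$ and $G$. Now pass to a subsequence along which the coefficients converge.
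\end{proof}

Choose a $\BBQ$-subspace $W\subset\BBR$ with $\BBR=W\oplus\BBQ$. Put $\fg_W=\fg_\BBQ\otimes_\BBQ W$, so that $\fg=\fg_W\oplus\fg_\BBQ$. The next lemma is a variant of the factorization of polynomial sequences in \cite[\S1]{GT}. We need this variant because it is defined pointwise, so that it is compatible with enlarging $\Lambda$.

\begin{lemma}\label{lem:factor}
Every $x\in G/\Gamma$ can be written as $\exp(\lambda(x))\,y$ with a unique $\lambda(x)\in\fg_W$ and a rational point $y$. If $u\colon\Lambda\to G/\Gamma$ is a polynomial orbit, then $P=\lambda\circ u$ is polynomial. Moreover, there is an $N\ge1$ such that $\exp(-P)\,u$ is constant on each coset of $N\Lambda$.
\end{lemma}

\begin{proof}
We show by induction on $\dim G$ that each $g\in G$ is uniquely of the form $\exp(w)\exp(q)$ with $w\in\fg_W$ and $q\in\fg_\BBQ$, and that $w$ and $q$ are polynomial on $\Lambda$ when $g$ is. The center $\fz$ of $\fg$ is rational. Factor $g$ modulo $\exp\fz$ and lift by a rational linear section. This gives $g=\exp(w')\exp(q')\exp(z)$ with $z\in\fz$. Now write $z=z_W+z_\BBQ$ according to $\BBR=W\oplus\BBQ$, coefficient by coefficient in the polynomial case, and take $w=w'+z_W$ and $q=q'+z_\BBQ$. Any two factorizations agree modulo $\fz$ by induction. They then differ by an element of $\fg_W\cap\fg_\BBQ=0$.

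Finally let $\gamma=\exp q$. The Mal'cev coordinates of $\gamma(a)^{-1}\gamma(a+b)$ are rational polynomials in $(a,b)$ which vanish for $b=0$. They take integer values when $b\in N\Lambda$, where $N$ is a common denominator of their coefficients.
\end{proof}

\subsection{Equidistribution}
Fix a basis of $\Lambda$, and let $C$ be a coset of $N\Lambda$. The \emph{mean} $\BBE_Cf$ of a function $f$ is the limit, as $T\to\infty$, of its averages over $C\cap[-T,T]^r$. It exists whenever $f$ is a continuous function of a polynomial orbit \cite{Le}.

Let $\fh$ be a rational subalgebra of $\fg$, and let $y$ be a rational point. Then $Y=\exp(\fh)y$ is a nilmanifold, and the stabilizer of $y$ defines the rational form $\fh\cap\fg_\BBQ$ of $\fh$. A \emph{rational character} of $\fh$ is a non-zero Lie algebra homomorphism $\fh\to\BBR$ defined over $\BBQ$. Its kernel is a proper rational subalgebra, and there are only countably many rational characters. Equidistribution in $Y$ refers to its invariant probability measure. It is detected on the maximal quotient torus. With Weyl's theorem, this gives the following criteria.

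\begin{theorem}[{Leibman \cite{Le}, L.~Green \cite{AGH}}]\label{thm:equi}
\
\begin{itemize}
\item[(i)] Let $P\colon\BBZ^r\to\fh$ be polynomial. Suppose that for each rational character $\eta$, some non-constant term of $\eta\circ P$ has an irrational coefficient. Then $\exp(P(a))y$ is equidistributed in $Y$ along every F\o lner sequence.
\item[(ii)] If no rational character vanishes at $v\in\fh$, then $(\exp(tv)x)_{t\ge0}$ is equidistributed in $Y$ for every $x\in Y$.
\end{itemize}
\end{theorem}

\subsection{Orbits indexed by a field}\label{ssect:field}
Let $K$ be a countable subfield of $\BBC$, and let $\alpha_1,\dots,\alpha_n$ be non-zero linear forms on $K^\ell$. Extend them to $\BBC^\ell$, fix any inner product, and define $D(s)$ as in \S\ref{ssect:inner}. Choose finitely generated subgroups $\BBZ^\ell\subseteq\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ with union $K^\ell$, each with a fixed basis.

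\begin{proposition}\label{prop:nil}
For $1\le i\le n$ let $F_i\colon G/\Gamma\to[0,1]$ be continuous. Let $u_i\colon K\to G/\Gamma$ be a map whose restriction to each finitely generated subgroup is a polynomial orbit. Put $f_i=F_i\circ u_i\circ\alpha_i$. Suppose that $\BBE_Cf_i=1-s_i$ for all $i,j,N$ and all cosets $C$ of $N\Lambda_j$ in $\Lambda_j$. Then
\[
\BBE_{\Lambda_j}(f_1\cdots f_n)\ge D(s)\qquad\text{for all sufficiently large }j .
\]
\end{proposition}

\begin{proof}
Translating $u_i$ by an element of $G$ and compensating in $F_i$, we may assume that $u_i(0)=\Gamma$. Let $P_i=\lambda\circ u_i\colon K\to\fg_W$. Then $P_i(0)=0$, and $P_i$ is polynomial on each finitely generated subgroup. Define
\[
P\colon K^\ell\to\fg^n,\qquad P(x)=\big(P_1(\alpha_1(x)),\dots,P_n(\alpha_n(x))\big).
\]
Let $\fh$ be the smallest rational subalgebra of $\fg^n$ containing the image of $P$. Its $i$-th projection $\fh_i$ is the smallest rational subalgebra of $\fg$ containing $P_i(K)$.

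\smallskip
\emph{Step 1. There is a $v=(v_1,\dots,v_n)$ with $v_i\in\fh_i\otimes\BBC$ such that
\begin{itemize}
\item[(a)] $(\alpha_1(z)v_1,\dots,\alpha_n(z)v_n)\in\fh\otimes\BBC$ for all $z\in\BBC^\ell$, and
\item[(b)] $\eta(v_i)\ne0$ for each $i$ and each rational character $\eta$ of $\fh_i$.
\end{itemize}}

The $v\in\fg^n\otimes\BBC$ satisfying (a) form a complex vector space $\mathcal V$. They have $v_i\in\fh_i\otimes\BBC$, since $\alpha_i\neq0$. As $\mathcal V$ is not a countable union of proper subspaces, it is enough to achieve (b) for one given pair $(i,\eta)$.

We construct elements of $\mathcal V$ by differentiating $P$. For $a,b\in K$, let $\partial_aP_i(b)$ be the coefficient of $t$ in the polynomial $t\mapsto P_i(a+tb)$, $t\in\BBZ$. It is additive in $b$, hence $\BBQ$-linear. Fix $x_0\in K^\ell$ and put $L_i=\partial_{\alpha_i(x_0)}P_i$. The polynomial $t\mapsto P(x_0+tbx)$ takes values in $\fh$, and so
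\begin{equation}\label{eq:derivative}
\big(L_1(\alpha_1(x)b),\dots,L_n(\alpha_n(x)b)\big)\in\fh\qquad\text{for }x\in K^\ell,\ b\in K .
\end{equation}

Make $\Xi=\Hom_\BBQ(K,\BBR)$ into a $K$-vector space by $(a\cdot\xi)(b)=\xi(ab)$. Let $c\colon\Xi\to K\subseteq\BBC$ be any $K$-linear map. Write $L_i=\sum_k\xi_{ik}X_k$ with $\xi_{ik}\in\Xi$, and set $v_i=\sum_kc(\xi_{ik})X_k$. Then $\theta(v_i)=c(\theta\circ L_i)$ for each rational linear form $\theta$ on $\fg$.

Let $(\theta_1,\dots,\theta_n)$ be a rational linear form on $\fg^n$ which vanishes on $\fh$. Then \eqref{eq:derivative} says that $\sum_i\alpha_i(x)\cdot(\theta_i\circ L_i)=0$ in $\Xi$. Applying $c$ gives
\[
\sum_i\alpha_i(x)\,\theta_i(v_i)=0\qquad\text{for }x\in K^\ell .
\]
Such forms cut out $\fh\otimes\BBC$, and $K^\ell$ spans $\BBC^\ell$. Hence $v\in\mathcal V$.

Now let $\eta$ be a rational character of $\fh_i$, extended to a rational linear form on $\fg$. By the minimality of $\fh_i$, there is a $b\in K$ with $\eta(P_i(b))\ne0$. The polynomial $t\mapsto\eta(P_i(tb))$ is then non-constant, so its derivative is non-zero at some integer $t_0$. Choose $x_0$ with $\alpha_i(x_0)=t_0b$. Then $\eta\circ L_i\ne0$, and we can choose $c$ with $\eta(v_i)=c(\eta\circ L_i)\neq0$. This completes Step 1.

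\smallskip
\emph{Step 2. Passage to an invariant measure.}
For reasons of dimension, $\fh$ is the smallest rational subalgebra containing $P(\Lambda_j)$ once $j$ is large. Fix such a $j$. By Lemma \ref{lem:factor} there is an $N$ with the following property. For each coset $C$ of $N\Lambda_j$ there is a rational point $y=(y_i)\in(G/\Gamma)^n$ such that
\[
\big(u_i(\alpha_i(x))\big)_i=\exp(P(x))\,y\qquad\text{for }x\in C .
\]
It suffices to prove the inequality for the mean over one such coset $C$.

Let $\eta$ be a rational character of $\fh$. On $\Lambda_j$ the polynomial $\eta\circ P$ is non-zero, vanishes at $0$, and has values in $W$. Its restriction to $C\cong\BBZ^r$ is therefore non-constant with coefficients in $W$. Non-zero elements of $W$ are irrational, so Theorem \ref{thm:equi}(i) applies. With $\nu$ the invariant probability measure on $Y=\exp(\fh)y$, we get
\begin{equation}\label{eq:haar}
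\BBE_C(f_1\cdots f_n)=\int_Y\prod_iF_i(x_i)\,d\nu(x),\qquad 1-s_i=\int_YF_i(x_i)\,d\nu(x).
\end{equation}
The $i$-th marginal of $\nu$ is the invariant probability measure on $Y_i=\exp(\fh_i)y_i$.

\smallskip
\emph{Step 3. Averaging over $\BBC^\ell$.}
Take $v$ from Step 1. For $x\in Y$ define
\[
f_i^x\colon\BBC\to[0,1],\qquad f_i^x(w)=F_i\big(\exp(\re(wv_i))\,x_i\big).
\]
By (b), for all but countably many $\zeta$ on the unit circle, no rational character of $\fh_i$ vanishes at $\re(\zeta v_i)$. For these $\zeta$, Theorem \ref{thm:equi}(ii) and \eqref{eq:haar} give $\frac1T\int_0^Tf_i^x(t\zeta)\,dt\to1-s_i$. Hence the functions $t\mapsto f^x_i(kt\zeta)$ on $[0,\infty)$ converge weak-$*$ to $1-s_i$ as $k\to\infty$. By polar coordinates and dominated convergence, so do the functions $w\mapsto f_i^x(kw)$ on $\BBC$.

By (a), the vector $(\re(\alpha_i(z)v_i))_i$ lies in $\fh$ for every $z\in\BBC^\ell$, so its exponential preserves $\nu$. Therefore, for every $k$,
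\[
\int_Y\prod_iF_i(x_i)\,d\nu(x)=\int_Y\int_Q\prod_if_i^x(k\alpha_i(z))\,dz\,d\nu(x).
\]
Let $k\to\infty$. By Fatou's lemma and Proposition \ref{prop:analytic}, the left side is at least $D(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section $\BBE$ also denotes the average over a finite set.

\subsection{Regularity}
Let $\alpha_1,\dots,\alpha_n$ be non-zero, pairwise non-proportional linear forms on $\BBF_p^\ell$, and let $g_1,\dots,g_n\colon\BBF_p\to[-1,1]$. The generalized von Neumann inequality states that
\begin{equation}\label{eq:gvn}
\Big|\BBE_x\prod_jg_j(\alpha_j(x))\Big|\le\|g_i\|_{U^{n+1}}\qquad\text{for each }i,
\end{equation}
where $U^{n+1}$ is the Gowers norm. It holds whatever the coefficients are. Indeed, for $j\ne i$ choose $w_j$ with $\alpha_j(w_j)=0$ and $\alpha_i(w_j)=1$. Replace $x$ by $x+\sum_{j\neq i}t_jw_j$, so that the $j$-th factor does not involve $t_j$. Then apply the Cauchy--Schwarz inequality once for each $t_j$, and use that the Gowers norms increase with their order. The left side of \eqref{eq:gvn} is also at most $\|g_i\|_2$.

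We need the regularity lemma in its periodic form. It rests on Szegedy's periodic version of the inverse theorem of Green, Tao and Ziegler \cite{GTZ}, for which see also \cite[Thm.~1.7]{CSz}.

\begin{theorem}[{\cite[Thm.~3.4]{CS}}]\label{thm:reg}
For all $n\ge1$ and $\delta>0$ there are a finite set of nilmanifolds with fixed metrics and a constant $d$ with the following property. For every prime $p$, each $f\colon\BBF_p\to[0,1]$ is a sum $f^{\rm nil}+f^{\rm sml}+f^{\rm unf}$ of functions with values in $[-1,1]$, where
\[
\|f^{\rm sml}\|_2\le\delta,\qquad\|f^{\rm unf}\|_{U^{n+1}}\le\delta,\qquad f^{\rm nil}=F\circ\phi .
\]
Here $\phi\colon\BBZ\to G/\Gamma$ is a $p$-periodic polynomial orbit of degree at most $d$ on one of these nilmanifolds, and $F\colon G/\Gamma\to[0,1]$ has Lipschitz constant at most $d$.
\end{theorem}

In \cite{CS} it is $f^{\rm nil}$ that is stated to have values in $[0,1]$. Truncating $F$ gives the form above.

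\subsection{The limit arrangement}
Suppose that Theorem \ref{thm:main} fails for some $\ell$, $n$ and $\varepsilon$. Then there are counterexamples $\CB_k$ over $\BBF_{p_k}$ with $p_k\to\infty$. Passing to a subsequence and lowering $n$, we may assume that each has exactly $n\ge1$ directions. Denote the forms by $\alpha_{k,i}$, the sets of constant terms by $S_{k,i}$, and the dominating numbers by $e_{k,j}$.

Fix a non-principal ultrafilter $\omega$ on the set of indices $k$. We say that a statement holds for \emph{most} $k$ if it holds on a member of $\omega$. Put
\[
s_i=\lim_\omega\frac{|S_{k,i}|}{p_k},\qquad e_j=\lim_\omega\frac{e_{k,j}}{p_k},\qquad Z=\lim_\omega\frac{|M(\CB_k)|}{p_k^\ell}\le\prod_j(1-e_j)-\varepsilon .
\]

The ultraproduct of the fields $\BBF_{p_k}$ has characteristic zero. The sequences $(\alpha_{k,i})_k$ define non-zero linear forms $\alpha_i$ over it. Let $K$ be the subfield generated by their coefficients. It is finitely generated over $\BBQ$, so we may identify it with a subfield of $\BBC$. For each $a\in K$ choose a representing sequence $(a^{(k)})_k$. Any finite set of polynomial equations and inequations over $\BBZ$ satisfied by elements of $K$ is satisfied by their representatives for most $k$.

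In particular, for most $k$ the $\alpha_i$ and the $\alpha_{k,i}$ have the same linearly independent subsets. As the $e_j$ are non-negative, domination now gives the hypothesis of Lemma \ref{lem:scale}. So we can fix an inner product on $(\BBC^\ell)^*$ with
\begin{equation}\label{eq:contra}
D(s)>Z .
\end{equation}

Let $\delta>0$. Apply Theorem \ref{thm:reg} to the indicator functions of the sets $\BBF_{p_k}\setminus S_{k,i}$, and form the product of the $n$ nilmanifolds which occur. For most $k$ this is one and the same nilmanifold $G/\Gamma$, and we discard the other $k$. The structured parts have the form $F_{k,i}\circ\phi_k$, where $\phi_k\colon\BBF_{p_k}\to G/\Gamma$ comes from a polynomial orbit of degree at most $d$. By the Arzel\`a--Ascoli theorem, $F_{k,i}$ converges uniformly along $\omega$ to a continuous function $F_i\colon G/\Gamma\to[0,1]$. Define $s'_i$ and $Z'$ by
\[
1-s_i'=\lim_\omega\BBE_aF_i(\phi_k(a)),\qquad Z'=\lim_\omega\BBE_x\prod_iF_i\big(\phi_k(\alpha_{k,i}(x))\big).
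\]
We have $|s_i'-s_i|\le2\delta$. Replacing the factors one at a time and using \eqref{eq:gvn}, we also have $|Z'-Z|\le2n\delta$. We shall prove that
\begin{equation}\label{eq:goal}
Z'\ge D(s').
\end{equation}
Since $D$ is continuous and $\delta$ is arbitrary, this contradicts \eqref{eq:contra}.

\subsection{Random sampling}
Choose $x\in\BBF_{p_k}^\ell$ and $t\in\BBF_{p_k}$ uniformly and independently, and define
\[
u_i(a)=\phi_k\big(\alpha_{k,i}(x)+t\,a^{(k)}\big)\qquad(a\in K,\ 1\le i\le n).
\]
Let $\mu_k$ be the law of $(u_1,\dots,u_n)$ on the compact metrizable space $((G/\Gamma)^K)^n$. Let $\mu$ be the weak limit of the $\mu_k$ along $\omega$. Choose the groups $\Lambda_j$ as in \S\ref{ssect:field}, and put $f_i=F_i\circ u_i\circ\alpha_i$. We verify three properties of $\mu$.

\smallskip
(1) \emph{Almost surely, each $u_i$ is a polynomial orbit on each finitely generated subgroup $\Lambda\subseteq K$.}
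Let $\Phi\subset\Lambda$ be finite. For most $k$, the map $a\mapsto a^{(k)}$ agrees on $\Phi$ with a homomorphism $\Lambda\to\BBF_{p_k}$, which lifts to a homomorphism $\Lambda\to\BBZ$. For these $k$ and all $x$ and $t$, the map $u_i$ agrees on $\Phi$ with a polynomial orbit of degree at most $d$. Hence, $\mu$-almost surely, $u_i|_\Phi$ lies in the closure of the set of restrictions of such orbits. There are only countably many pairs $(\Lambda,\Phi)$. So almost surely each $u_i|_\Lambda$ is a pointwise limit of such orbits, and Lemma \ref{lem:limit} applies.

\smallskip
(2) \emph{Almost surely, $\BBE_Cf_i=1-s_i'$ for all $i,j,N$ and all cosets $C$ of $N\Lambda_j$ in $\Lambda_j$.}
Let $a\ne b$ in $K$. For most $k$ we have $a^{(k)}\neq b^{(k)}$, and then $\alpha_{k,i}(x)+ta^{(k)}$ and $\alpha_{k,i}(x)+tb^{(k)}$ are uniform and independent. So under $\mu$ the random variables $F_i(u_i(a))$, $a\in K$, are pairwise uncorrelated with mean $1-s_i'$. The form $\alpha_i$ is non-zero on $\Lambda_j\cong\BBZ^r$. Thus the proportion of pairs $y,y'\in C\cap[-T,T]^r$ with $\alpha_i(y)=\alpha_i(y')$ tends to $0$. The averages defining $\BBE_Cf_i$ therefore converge to $1-s'_i$ in $L^2(\mu)$. By (1) they also converge almost surely. Only countably many cosets occur, so (2) follows.

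\smallskip
(3) \emph{For each $y\in K^\ell$ we have $\int f_1(y)\cdots f_n(y)\,d\mu=Z'$.}
For most $k$ we have $\alpha_i(y)^{(k)}=\alpha_{k,i}(y^{(k)})$ for all $i$. Then $u_i(\alpha_i(y))=\phi_k(\alpha_{k,i}(x+ty^{(k)}))$, and $x+ty^{(k)}$ is uniform in $\BBF_{p_k}^\ell$.

\smallskip
By (1), (2) and Proposition \ref{prop:nil}, we have $\liminf_j\BBE_{\Lambda_j}(f_1\cdots f_n)\ge D(s')$ almost surely. By (3) and bounded convergence, $\int\BBE_{\Lambda_j}(f_1\cdots f_n)\,d\mu=Z'$ for every $j$. Fatou's lemma gives \eqref{eq:goal}, which completes the proof of Theorem \ref{thm:main}. \qed

\section{Restrictions of Weyl arrangements}

We prove Theorem \ref{thm:sharp}. The idea is to shrink each chamber of the restricted affine Weyl arrangement by the factor $1-d$ towards a suitable point. The space thus freed is exactly a union of slabs.

Let $R$ span the Euclidean space $V$, whose dimension may now exceed $\ell$. Let $\CA=\CA(R)^X$ with $\dim X=\ell$, and let $\pi\colon V\to X$ be the orthogonal projection. Let $\Lambda$ be the intersection of $X$ with the coroot lattice. We reduce $\CA$ modulo $p$ by means of forms $\alpha_H$ with $\alpha_H(\Lambda)=\BBZ$.

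\subsection{Slabs}
The hyperplanes $\langle\alpha,\cdot\rangle=j$ with $\alpha\in R$ and $j\in\BBZ$ cut $V$ into alcoves. Let $\rho^\vee$ be half the sum of the positive coroots. The orbit of $\rho^\vee/h$ under the affine Weyl group has one point $v_A$ in each alcove $A$. It satisfies
\begin{equation}\label{eq:alcove}
|\langle\alpha,v_A\rangle-j|\ge1/h,\quad\text{with equality if $\langle\alpha,\cdot\rangle=j$ is a wall of }A .
\end{equation}
These hyperplanes induce a $\Lambda$-periodic arrangement $\mathcal T$ on $X$. Each chamber $C$ of $\mathcal T$ is a face of an alcove $A$, which we choose compatibly with translation by $\Lambda$. Put $v_C=\pi(v_A)$.

Let $Y\in\mathcal T$, let $y\in Y$, and let $u\in X$ be a unit normal of $Y$. The roots which are constant and integral on $Y$ form a root system $R_Y$ whose span contains $u$. Set
\[
w_Y=\frac1{2h}\sum_{\alpha\in R_Y\cap R_+}|\langle\alpha^\vee,u\rangle|>0 .
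\]

\begin{lemma}\label{lem:wall}
If $\langle\,\cdot-y,u\rangle>0$ on the chamber $C$, then $\langle v_C-y,u\rangle\ge w_Y$. Equality holds if $Y$ is a wall of $C$.
\end{lemma}

\begin{proof}
The roots $\alpha\in R_Y$ with $\langle\alpha,v_A-y\rangle>0$ form a positive system of $R_Y$. The vector $u$ is dominant for it, because $C$ lies in the closure of $A$. So $u=\sum c_\beta\beta$ with $c_\beta\ge0$, where $\beta$ runs over the simple roots of this system. Pairing $u$ with half the sum of its positive coroots gives $\sum c_\beta=hw_Y$. By \eqref{eq:alcove},
\[
\langle v_C-y,u\rangle=\langle v_A-y,u\rangle=\sum_\beta c_\beta\langle\beta,v_A-y\rangle\ge w_Y .
\]
If $Y$ is a wall of $C$, then the closure of $A$ contains a generic point of $Y$. Near that point $A$ coincides with a translated Weyl chamber of $R_Y$. Each $\beta$ then defines a wall of $A$, and equality holds.
\end{proof}

Remove from $X$ the open slab of half-width $dw_Y$ around each $Y\in\mathcal T$, and let $\Omega$ be what is left. The inequality in Lemma \ref{lem:wall} shows that $dv_C+(1-d)\overline C$ is contained in $\Omega\cap C$. Conversely, let $x\in\Omega\cap C$. The equality shows that $(x-dv_C)/(1-d)$ satisfies the inequality defining each wall of $C$, so it lies in $\overline C$. Thus $\Omega\cap C=dv_C+(1-d)\overline C$, and $\Omega$ has density $(1-d)^\ell$.

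\subsection{Multiplicities}
For $H\in\CA$ with unit normal $u\in X$, put
\[
\sigma_H=\frac2h\sum_{\alpha\in R_+,\ \alpha^\perp\cap X=H}\frac{\langle\alpha,u\rangle^2}{\langle\alpha,\alpha\rangle}.
\]
A root in this sum has $|\langle\alpha,u\rangle|$ integer level sets per unit length in the direction $u$. To the width of the slab around each of them it contributes $d|\langle\alpha^\vee,u\rangle|/h$. So the union of the slabs parallel to $H$ has density at most $d\sigma_H$. It is the preimage under $\alpha_H$ of a finite union of arcs $J_H\subseteq\BBR/\BBZ$.

By Schur's lemma, the orthogonal projections onto the positive roots sum to $h/2$ times the identity of $V$. Compressing this identity to $X$ gives $\sum_H\sigma_H\Pi_H=I$, where $\Pi_H$ is the projection onto the normal of $H$ in $X$. As in the proof of Corollary \ref{cor:main}(ii), taking traces yields
\[
\sum_{H\supseteq X'}\sigma_H\le r(X')\qquad\text{for all }X'\in L(\CA).
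\]

Let $p$ be so large that reduction modulo $p$ preserves $L(\CA)$. Let $\CB$ be the deformation with $S_H=\{a\in\BBF_p\mid a/p\in J_H\}$. Then $m(H)\le d\sigma_Hp+O(1)$, so $\CB$ is dominated by $e_1=\dots=e_\ell=dp+O(1)$. Finally, $M(\CB)$ corresponds to the set of points of $p^{-1}\Lambda/\Lambda$ in the polyhedral set $\Omega/\Lambda$. Hence $|M(\CB)|=(1-d)^\ell p^\ell+O(p^{\ell-1})$. \qed

\end{document}
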